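# Optimal Detection and Source-by-Source Calibration of Eccentricity in Low-Mass Black Hole Binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orbital eccentricity is a marker of dynamically formed black hole binaries. Its recovery from low-mass systems has been validated with probability-probability (PP) tests, which check only an average over one injected population. We solve the inference problem analytically in the limit of long, loud inspirals, for non-spinning and aligned-spin binaries with unknown mean anomaly. The eccentricity posterior converges to a closed form that remains valid at $e=0$. From it we prove that a prior uniform in $e^2$ gives upper limits with at least nominal coverage for every source, while the usual prior uniform in $e$ does not. We also determine the smallest eccentricity that any method can detect, and a test that attains it. This threshold crosses over from $\rho^{-1/2}$ to $\rho^{-1}$ as the signal-to-noise ratio $\rho$ grows. For waveforms with only the leading eccentric phase term, we obtain a coverage identity that is exact at any signal-to-noise ratio and in any detector network.

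## I. Introduction

Ground-based detectors now observe black hole mergers routinely. Radiation reaction circularizes their orbits [1], so eccentricity that survives into the sensitive band points to recent dynamical assembly [2]. Most events yield only an upper limit on eccentricity, and a few yield marginal detections. Both kinds of statement are made near the boundary $e=0$, where Gaussian error estimates fail.

Wagner and O'Shaughnessy [3] studied this problem for low-mass binaries with the RIFT pipeline. With sets of 100 injections and a prior uniform in $e$, they obtained diagonal PP plots for both `TaylorF2Ecc` and `TEOBResumS`, and found that circular templates give biased results. Their models did not allow the mean anomaly to vary. They also noted, without explanation, that chirp mass and eccentricity are strongly correlated in the first model but not in the second.

Other analyses vary the anomaly [4, 5], now for more than 150 events [6]. The results can depend strongly on whether the eccentricity prior is uniform or log-uniform [7]. Estimates of measurability have used waveform overlaps [8] or one of two separate signatures. Favata *et al.* [9] used the slow dephasing of the dominant harmonic. Patterson *et al.* [10] and Singh *et al.* [11] used the power in the eccentric sidebands, modeled by a noncentral $\chi^2$ law. Reference [11] leaves the dephasing out of its criterion and notes that this may fail at low mass. To our knowledge, no earlier work establishes the coverage of these eccentricity limits for individual sources, or the best sensitivity that an analysis can reach.

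We address both questions here. Section II states the model and the limit we take. Section III identifies the two parts of the signal that circular templates cannot absorb. Section IV derives the posterior (Theorem 1), its coverage (Theorems 2 and 3), and the optimal detection threshold (Theorem 4), and then treats incomplete waveform models. All results are analytic, and the numbers we quote are evaluations of closed formulas.

## II. Methods

### A. Marginal likelihood

Set $G=c=1$. Let $f_0$ be both the lower edge of the band and the reference frequency, and write $x=f/f_0\in[1,x_+]$. We consider one data stream with stationary Gaussian noise of spectrum $S_n$. After removing the common amplitude factor $x^{-7/6}$, the inner product is

$$
\langle g,h\rangle={\rm Re}\int_1^{x_+}\bar g\,h\,w\,dx,\qquad w\propto \frac{x^{-7/3}}{S_n},\qquad \int w\,dx=1 .
$$

We assume that $w$ is positive and continuously differentiable.

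A star denotes a true value, and $\delta$ a difference from it. The data are $d=h_*+n$, where $\langle n,g\rangle$ is a centered Gaussian with variance $\|g\|^2$. Up to a constant,

$$
\ln\mathcal L=\langle n,\delta h\rangle-\tfrac12\|\delta h\|^2. \tag{1}
$$

We write $\mathcal L_{\rm marg}$ for the prior average of $\mathcal L$ over amplitude, phase, time, masses and spins.

### B. Waveform model

Let $\mathcal M$ be the redshifted chirp mass and $v=(\pi\mathcal Mf_0)^{1/3}$, so that the number of cycles scales as $v^{-5}$. Let $e$ and $\ell$ be the eccentricity and mean anomaly at $f_0$, and put

$$
s=e^2,\qquad z=e\exp(i\ell).
$$

The stationary-phase waveform of the dominant multipole is a finite sum of harmonics,

$$
h=A\sum_{j\ge1}b_j\exp(i\Phi_j),\qquad \Phi_j=\tau x+\Psi_j . \tag{2}
$$

Here $A$ is a complex amplitude and $\tau$ is the scaled coalescence time. We call $\rho=|A_*|$ the signal-to-noise ratio (SNR).

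We use only the following structure, which is that of the post-Newtonian (PN) small-eccentricity expansion [12, 13]. The symbol $\mathcal O(y)$ means $y$ times a function whose derivatives in $(x,\ln v,\psi_k,s,z)$ stay bounded as $v\to0$. The phases do not depend on $z$. The dominant phase is

$$
\begin{aligned}
\Psi_2={}&\frac{3\,x^{-5/3}}{128\,v^{5}}\Big[1+\sum_{k=2}^m\psi_kv^kx^{k/3}-\frac{2355}{1462}\,s\,x^{-19/9}\Big]\\
&+\mathcal O(v^{m-4})+\mathcal O(sv^{-3})+\mathcal O(s^2v^{-5}).
\end{aligned}\tag{3}
$$

The other phases are

$$
\Psi_j=\frac{3(j/2)^{8/3}x^{-5/3}+{\rm const}_j}{128\,v^5}+\frac{G_j(x,\psi_2)}{v^3}+\mathcal O(v^{-2})+\mathcal O(sv^{-5}), \tag{4}
$$

where the smooth functions $G_j$ include the periastron advance. The $\mathcal O$ terms are kept in both signal and template, so the phasing may be carried to any finite PN order.

The PN coefficients $\psi_2,\dots,\psi_m$ serve as coordinates for mass ratio and spins, with $\psi_2$ a function of mass ratio alone. We take $m=2$ without spin and $m=3$ with one aligned-spin parameter. For two independent aligned spins we take $m=4$, on a region where these three coefficients are valid coordinates.

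The amplitudes are

$$
b_2=1+\mathcal O(v^2)+\mathcal O(s),\qquad b_3=g_3\,z\,x^{-19/18}+\cdots,\qquad b_1=g_1\,\bar z\,x^{-19/18}+\cdots. \tag{5}
$$

The omitted terms, and all other $b_j$, are sums of $\mathcal O(v^2z)$, $\mathcal O(v^2\bar z)$, $\mathcal O(z^2)$, $\mathcal O(z\bar z)$ and $\mathcal O(\bar z^2)$. The constants $g_j$ are given in Sec. III B. Dropping the harmonics with $j\neq2$ gives a phase-only model such as `TaylorF2Ecc`.

### C. Source population and PP tests

We take a limit $\epsilon\to0$ in which the prior is supported on

$$
\epsilon\le v\le2\epsilon,\qquad \rho_0\le|A|\le2\rho_0,\qquad e\le e_+=K\epsilon^2 .
$$

The constant $K$ is arbitrary, and $\rho_0$ lies between any two fixed positive powers of $1/\epsilon$. Counting $e$ as order $v^2$ suits the population of Ref. [3], where $e\lesssim0.05$ and $v^2\approx0.02$–$0.03$ at 20 Hz.

The parameters $(\tau,\psi_k)$ range over a fixed compact convex set. The prior density of $(A/\rho_0,\tau,v/\epsilon,\psi_k)$ is fixed, positive and Lipschitz. Independently, $\ell$ is uniform and $e$ has one of two priors:

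- a power law $p(e)\propto e^\gamma$ on $[0,e_+]$, with $\gamma>-1$;
- a log-uniform law on $[e_-,e_+]$, with $e_-$ a fixed power of $\epsilon$.

A source is *admissible* if $(A/\rho_0,\tau,v/\epsilon,\psi_k)$ lies in a fixed compact region interior to the prior range, and $e_*\le e_+/2$ lies in the support of $p$. Its anomaly is arbitrary. All limits below are uniform over admissible sources. The letters $c$ and $C$ denote positive constants independent of $\epsilon$.

Write $\Pi$ for posterior probability. The limits at credibility $1-\alpha$ are defined by

$$
\Pi(e>e_{\rm up})=\alpha,\qquad \Pi(e<e_{\rm low})=\alpha.
$$

A PP plot shows the cumulative distribution of the rank $\Pi(e<e_*)$. A correct pipeline gives a diagonal plot with any prior, provided the injections are drawn from that prior [14]. The test therefore cannot choose between priors. We ask for the stronger property $P(e_{\rm up}<e_*)\le\alpha$ for each source. It places the PP curve on or above the diagonal for every population.

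## III. Parameter Degeneracies

### A. Chirp mass

At leading order, changes of phase, time, masses and spins move the dominant phase within the space

$$
V={\rm span}\{1,\ x,\ x^{-5/3},\ x^{(k-5)/3}\ (2\le k\le m)\}.
$$

The part of the eccentric term $x^{-34/9}$ that lies in $V$ is absorbed as a bias in these parameters [15]. This is the degeneracy behind the eccentric chirp mass of Ref. [9]. The remaining part has SNR

$$
y=\rho\kappa e^2,\qquad \kappa=\frac{3}{128\,v^5}\,\frac{2355}{1462}\,{\rm dist}(x^{-34/9},V). \tag{6}
$$

Distinct powers are linearly independent, so $\kappa>0$. We always evaluate $\kappa$ at $v_*$.

### B. Mean anomaly

To first order in $e$, with $\lambda$ the mean orbital phase, the Newtonian quadrupole is proportional to

$$
\exp(-2i\lambda)\,[1+e\exp(-i\ell)-3e\exp(i\ell)].
$$

Two time derivatives give sidebands of relative size $9e/4$ and $3e/4$. Harmonic $j$ reaches frequency $f$ when the dominant harmonic is at $2f/j$. The stationary-phase factor and the decay $e\propto f^{-19/18}$ [1] then contribute $(j/2)^{2/3}$ and $(j/2)^{19/18}$. Hence

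$$
|g_3|=\tfrac94\left(\tfrac32\right)^{31/18},\qquad |g_1|=\tfrac34\left(\tfrac12\right)^{31/18}.
$$

The anomaly sets only the phase of the sidebands. Their SNR is

$$
r=\rho ae,\qquad a^2=(|g_1|^2+|g_3|^2)\int x^{-19/9}w\,dx . \tag{7}
$$

A single number relates the two signatures:

$$
y=\Lambda r^2,\qquad \Lambda=\frac{\kappa}{\rho a^2}\propto\frac{1}{\rho\,\mathcal M^{5/3}}. \tag{8}
$$

In our limit $\Lambda$ may tend to zero, to a constant, or to infinity.

As an example, take flat noise and $x_+\to\infty$, so that $w=\frac43x^{-7/3}$ and $a=2.82$. The function $x$ drops out of the projection, because its norm diverges while its overlaps with the other powers stay finite. The remaining powers $x^{-\sigma}$ have a Cauchy Gram matrix, and the ratio of Gram determinants gives

$$
{\rm dist}(x^{-34/9},V)=\sqrt{\frac3{20}}\ \prod_\sigma\frac{34-9\sigma}{46+9\sigma}.
$$

The product runs over $\sigma=0$, $5/3$ and $(5-k)/3$ for $2\le k\le m$. Table I lists the resulting values.

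**Table I.** Limiting constants for flat noise. The last two columns use $\mathcal M=10M_\odot$ and $f_0=20$ Hz. The value $e=0.048$ corresponds to $0.1$ at 10 Hz.

| Spin parameters | $\kappa v^5$ | $\Lambda$ at $\rho=15$ | $y^2/(r^2+y^2)$ at $e=0.048$ |
|---|---|---|---|
| none | $1.53\times10^{-3}$ | 0.20 | 14% |
| one | $8.24\times10^{-4}$ | 0.11 | 4% |
| two | $5.21\times10^{-4}$ | 0.067 | 2% |

## IV. Results

### A. The eccentricity posterior

The model is singular at $e=0$ only through the constraint $s=|z|^2$. We therefore treat $s\in[0,e_+^2]$ and $|z|\le e_+$ as independent, and impose the constraint at the end.

**Theorem 1.** *For every admissible source there are independent Gaussian variables $X\in\mathbb C$ and $Y\in\mathbb R$, with means $\rho az_*$ and $\rho\kappa e_*^2$ and unit covariance, for which the following holds. Let $L=\ln(1/\epsilon)$. With probability tending to one, uniformly in $(s,z)$ and up to a factor independent of them,*

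$$
\mathcal L_{\rm marg}=[1+o(1)]\exp\!\Big[-\tfrac12|X-\rho az|^2-\tfrac12(Y-\rho\kappa s)^2\Big]+O\big(\exp(-cL^2)\big). \tag{9}
$$

*Let $R=|X|$ and $r=\rho ae$. The total variation distance between the eccentricity posterior and*

$$
p_\infty(e)\propto p(e)\,I_0(rR)\,\exp\!\Big[-\tfrac12r^2-\tfrac12(Y-\Lambda r^2)^2\Big] \tag{10}
$$

*tends to zero in probability. For a power-law prior, Eq. (10) may be taken on all of $e\ge0$.*

Here $I_0$ is the modified Bessel function. At $\Lambda=0$ the likelihood is the Rice law, which Lucy and Sweeney [16] applied to spectroscopic binaries and which underlies Refs. [10, 11]. The proof follows the pattern of a Bernstein–von Mises theorem [17], but needs estimates that are uniform in the number of cycles.

*Proof.* **Step 1: phases.** Introduce the coordinates

$$
q_0=v^{-5},\qquad q_k=\psi_kv^{k-5},\qquad q_e=sv^{-5}.
$$

The corresponding derivatives are $\partial_{q_k}=v^{5-k}\partial_{\psi_k}$, $\partial_{q_e}=v^5\partial_s$, and

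$$
\partial_{q_0}=-\frac{v^5}{5}\Big[v\partial_v+\sum_k(5-k)\psi_k\partial_{\psi_k}+5s\partial_s\Big].
$$

Since $k\le m\le4$ and $s=O(\epsilon^4)$, every $q$-derivative of the second line of Eq. (3) is $O(\epsilon)$. Every $q$-derivative of Eq. (4) is $O(1/\epsilon)$, because $G_j$ depends on no coefficient other than $\psi_2$.

Join any template to the source by first changing $v$ at fixed $(\psi_k,s)$, and then changing $(\psi_k,s)$ linearly. This path stays in the parameter range and has $q$-length at most $C|\delta q|$. Over the whole range, therefore,

$$
\delta\Phi_2=Q+O(\epsilon|\delta q|),\qquad |\delta\Phi_j|\le C\big(|\delta\tau|+|\delta q|/\epsilon\big), \tag{11}
$$

where

$$
Q=\delta\tau\,x+\frac3{128}\Big[\sum_{k=0,2,\dots,m}\delta q_k\,x^{(k-5)/3}-\frac{2355}{1462}\,\delta q_e\,x^{-34/9}\Big].
$$

The first estimate also holds after two $x$-derivatives. Since $\delta q_e=v_*^{-5}\delta s+s\,\delta q_0$, we may replace $\delta q_e$ by $v_*^{-5}\delta s$ within the same errors. We do so from now on.

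**Step 2: linearization.** Put $u=(\delta A,\rho\,\delta\tau,\rho\,\delta q,\rho\,\delta z)$. The sideband amplitudes are $O(\epsilon^2)$, so by Eq. (11) the changes in their phases alter $h$ by only $O(\epsilon|u|)$. Expanding the other factors in Eq. (2) gives

$$
\begin{aligned}
\delta h={}&(\delta A+iA_*Q)\exp(i\Phi_{2*})\\
&+A_*x^{-19/18}\big[g_3\,\delta z\exp(i\Phi_{3*})+g_1\,\delta\bar z\exp(i\Phi_{1*})\big]+O\big(\epsilon|u|+|u|^2/\rho\big).
\end{aligned}
$$

For $j\ne j'$, the first $x$-derivative of $\Phi_j-\Phi_{j'}$ has magnitude at least $c\epsilon^{-5}$, and the second is $O(\epsilon^{-5})$. One integration by parts shows that the normalized overlaps between the displayed harmonics are $O(\epsilon^5)$.

Split $Q$ into its parts along and orthogonal to $V$, and use Eqs. (6) and (7). Removing the $O(\epsilon^5)$ overlaps by orthonormalization, we obtain a real-linear isometry $U$ with

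$$
\delta h=U\omega+\Delta,\qquad \omega=(\nu,\ \rho\kappa\,\delta s,\ \rho a\,\delta z),\qquad \|\Delta\|\le C\big(\epsilon|u|+|u|^2/\rho\big). \tag{12}
$$

The vector $\nu\in\mathbb R^{m+3}$ collects the amplitude change and the phase change along $V$. It is an invertible linear function of $(\delta A,\rho\,\delta\tau,\rho\,\delta q_0,\dots,\rho\,\delta q_m)$, plus a fixed multiple of $\rho\kappa\,\delta s$. The powers in $Q$ and the constant function are linearly independent, so $c|u|\le|\omega|\le C|u|$.

**Step 3: no distant template fits.** We claim that, for small $\epsilon$,

$$
\|\delta h\|\ge c\min(|u|,\rho). \tag{13}
$$

Let $\vartheta=|(\delta\tau,\delta q)|$ and fix a small $c_0>0$.

If $\vartheta\ge c_0$, the overlap $|\int\exp(i\delta\Phi_2)\,w\,dx|$ stays bounded away from one. To see this, take any sequence of such templates with $\epsilon\to0$. By Eq. (11), a subsequence of $\delta\Phi_2/\vartheta$ converges in $C^2$ to a nonconstant analytic function. If $\vartheta$ has a finite limit, the limiting overlap is less than one. If $\vartheta\to\infty$, remove small neighborhoods of the finitely many stationary points and integrate by parts, which shows that the overlap tends to zero. Since $h=A[\exp(i\Phi_2)+O(\epsilon^2)]$, it follows that $\|\delta h\|\ge c\rho$.

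If $\vartheta<c_0$, then $\|\delta h\|\ge|\delta A|-Cc_0\rho$. This proves the claim when $|\delta A|\ge2Cc_0\rho$. In the remaining case $|u|/\rho=O(c_0)$, and Eq. (12) gives $\|\delta h\|\ge c|u|$ once $c_0$ is small enough.

**Step 4: noise.** Let $g$ be either $\delta h$ or $\Delta$. As a function of the rescaled parameters, $g$ is Lipschitz in the $C^1$ norm, with constant at most a power of $1/\epsilon$. A grid of $\epsilon^{-C}$ points therefore approximates every $g$ to within $\epsilon^2$ in that norm.

On the grid we use the Gaussian tail bound and a union bound. Off the grid we use $|\langle n,g-g'\rangle|\le W\|g-g'\|_{C^1}$. This follows by integrating by parts against Brownian motion, and the law of the finite random variable $W$ does not depend on $\epsilon$. With probability tending to one, for all templates at once,

$$
|\langle n,g\rangle|\le C\sqrt L\,(\|g\|+\epsilon). \tag{14}
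$$

**Step 5: integration.** The vector $\xi=U^{\mathsf T}n$ is standard normal. Because $\rho$ exceeds a power of $1/\epsilon$, Eqs. (1), (12) and (14) give

$$
\ln\mathcal L=\xi\cdot\omega-\tfrac12|\omega|^2+o(1)\qquad\text{for }|u|\le L. \tag{15}
$$

For $|u|>L$, Eqs. (13) and (14) give $\ln\mathcal L\le-cL^2$. There the quadratic expression in Eq. (15) is at most $-c|u|^2$.

On $|u|\le L$, the prior density of $\nu$ is constant up to a factor $1+o(1)$. That constant lies between two fixed powers of $\epsilon$. Integrating over $\nu$ gives Eq. (9), where $X$ and $Y$ are their stated means plus the corresponding components of $\xi$.

Now set $s=|z|^2$ and average over $\ell$, which produces $I_0(rR)$. Points within a sufficiently high power of $\epsilon$ of $(e_*,\ell_*)$ carry prior mass at least a power of $\epsilon$. On them the exponent in Eq. (9) is bounded in probability. The additive error is therefore negligible after normalization. Finally, $e>e_+$ implies $\rho\kappa(e^2-e_*^2)\ge c/\epsilon$, so that range has negligible weight in Eq. (10). ∎

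### B. Coverage for every source

**Theorem 2.** *Fix $0<\alpha<1$.*

*(a) For the prior $e^\gamma$ with $\gamma\ge1$, every admissible source satisfies*

$$P(e_{\rm up}<e_*)\le\alpha+o(1).$$

*(b) Let $-1<\gamma<1$, which includes the prior uniform in $e$. For every fixed $\Lambda>0$ there is a sequence of admissible sources with*

$$\liminf P(e_{\rm up}<e_*)>\alpha.$$

*(c) For the log-uniform prior, every admissible source with $e_*>e_-$ satisfies*

$$
P(e_{\rm low}>e_*)\le\alpha\,\frac{\ln(e_+/e_-)}{\ln(e_*/e_-)}+o(1).
$$

Raising $\gamma$ reweights the posterior by an increasing function, and so raises $e_{\rm up}$. The prior uniform in $e^2$, for which $\gamma=1$, therefore gives the tightest valid upper limits among all power laws.

The proof uses the following lemma. The relation between flat-prior limits and frequentist limits is well known for a Gaussian mean and a Poisson count [18], and related coverage bounds are known for problems with a pivot [19]. The argument below needs no pivot. It uses Blackwell's idea of comparing experiments by randomizing the data [20].

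**Lemma.** *Let $P_t$, $t\ge0$, be distributions with densities, continuous in total variation. Suppose that for each $b>0$ some randomized map of the data, independent of $t$, turns $P_t$ into $P_{t+b}$. Take a flat prior on $[0,T]$, where $T=\infty$ is allowed if the posterior is proper. Fix $t_*<T$ and let*

$$\mu(t)=P_t[\Pi((t_*,T))\le\alpha].$$

*Then*

$$
\mu(t_*)\le\alpha\,\mu(0)+(1-\alpha)\,\mu(T), \tag{16}
$$

*with the last term absent when $T=\infty$. Equality holds if the family and the maps extend to negative $t$ and $b$.*

*Proof.* Let $\phi(d)\in[0,1]$ be the probability with which a rule declares $t<t_*$. Define its risk by

$$
\mathcal R(t_*,\phi)=(1-\alpha)\int_{t_*}^TE_t\phi\,dt+\alpha\int_0^{t_*}(1-E_t\phi)\,dt. \tag{17}
$$

Minimizing separately for each $d$ shows that the indicator of $\Pi((t_*,T))\le\alpha$ is optimal. Its risk is at most $\alpha t_*$, the risk of $\phi=0$.

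A competing rule first applies the map for $b$ and then this indicator. Its risk is

$$
F(b)=(1-\alpha)\int_{t_*+b}^{T+b}\mu\,dt+\alpha\int_b^{t_*+b}(1-\mu)\,dt .
$$

Optimality gives $F(b)\ge F(0)$. Since $\mu$ is continuous,

$$
0\le F'(0^+)=\alpha\mu(0)+(1-\alpha)\mu(T)-\mu(t_*).
$$

If negative $b$ is allowed, $F$ has an interior minimum at zero and the derivative vanishes. ∎

*Proof of Theorem 2.* We first work with $p_\infty$. It is the exact posterior for the observation $(R,Y)$ at fixed $\Lambda$.

(a) Take $t=r^2$, in which the prior with $\gamma=1$ is flat. The variable $R^2$ is noncentral $\chi^2$ with two degrees of freedom, so

$$
E\exp(-\theta R^2)=\frac1{1+2\theta}\exp\Big(-\frac{\theta t}{1+2\theta}\Big).
$$

Draw an independent Poisson variable $N$ of mean $b/2$, and add to $R^2$ a $\chi^2$ variable with $2N$ degrees of freedom. This multiplies the transform by $\exp[-\theta b/(1+2\theta)]$. Also add $\Lambda b$ to $Y$. Together these operations turn $P_t$ into $P_{t+b}$. The lemma with $T=\infty$ gives $\mu(t_*)\le\alpha$, for every $\Lambda$. Larger $\gamma$ only raises the limit.

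(b) The prior density of $t$ is now $\varpi(t)=t^{(\gamma-1)/2}$, which tends to zero at infinity. Insert this weight in Eq. (17), with $T=\infty$, and let $\mathcal R_0(t)$ be the minimal risk at the cut $t$. It is attained by $\phi_t$, the indicator of $\Pi((t,\infty))<\alpha$.

Suppose that $E_t\phi_t\le\alpha$ for all $t>0$. For $t'<t$ in a compact subinterval of $(0,\infty)$,

$$
\mathcal R_0(t')\le\mathcal R(t',\phi_t)=\mathcal R_0(t)+\int_{t'}^t\varpi(t'')\,(E_{t''}\phi_t-\alpha)\,dt''\le\mathcal R_0(t)+C(t-t')^2 .
$$

The last step holds because $P_t$ is locally Lipschitz in total variation. Subdividing the interval shows that $\mathcal R_0$ is nondecreasing. It is also positive, since all the densities have the same support.

However, the rule that declares "below $t$" when $Y<\Lambda t$ has risk at most

$$
\int_0^\infty\varpi(t'')\,\mathsf N(-\Lambda|t''-t|)\,dt'',
$$

where $\mathsf N$ is the normal distribution function. This tends to zero as $t\to\infty$, a contradiction. Hence $E_t\phi_t>\alpha$ for some $t$. Sources with $\rho=\kappa/(\Lambda a^2)\propto\epsilon^{-5}$ and $e_*=\sqrt t/(\rho a)$ realize this value.

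(c) Take $t=\ln(e_+/e)$ and $T=\ln(e_+/e_-)$. Give $R$ an independent uniform phase to form $X'$. With $\sigma=\exp(-b)$ and fresh unit Gaussians $\xi'$ and $\xi''$, map

$$
R\mapsto\big|\sigma X'+\sqrt{1-\sigma^2}\,\xi'\big|,\qquad Y\mapsto\sigma^2Y+\sqrt{1-\sigma^4}\,\xi''.
$$

This turns $e$ into $\sigma e$, so the lemma gives $\mu(t_*)\le\alpha+(1-\alpha)\mu(T)$.

The function $\theta I_0'(\theta)/I_0(\theta)$ is increasing, because $I_0$ is a power series with nonnegative coefficients. The likelihood ratio of a larger to a smaller eccentricity therefore increases with $R$, and it clearly increases with $Y$. So the event defining $\mu$ is increasing in $R$ and $Y$. The map in (a) shows that both variables are stochastically increasing in $e$. Thus $\mu$ is nonincreasing in $t$.

The bound $\alpha t_*$ on the optimal risk now gives $(1-\alpha)(T-t_*)\mu(T)\le\alpha t_*$. Hence $\mu(t_*)\le\alpha T/(T-t_*)$, which is the stated bound.

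It remains to pass to the full posterior. By Theorem 1, its tail probabilities differ from those of $p_\infty$ by less than any fixed $\alpha'>0$, with probability tending to one. For (a) and (c), apply the bounds at level $\alpha+\alpha'$ and let $\alpha'\to0$. In (c) the logarithmic ratio may be assumed at most $1/\alpha$, since otherwise the claim is trivial. For (b), the strict inequality survives if the event is tightened to $\Pi((t,\infty))<\alpha-\alpha'$ with $\alpha'$ small. ∎

For phase-only waveforms the lemma also gives a result that requires no limit.

**Theorem 3.** *Consider any detector network with stationary Gaussian noise. Take any family of circular waveforms, with any proper prior on its parameters. Model eccentricity by multiplying each waveform by*

$$
\exp\Big(-i\,\frac3{128}\,\frac{2355}{1462}\,t\,x^{-34/9}\Big),\qquad t=e^2v^{-5},
$$

*with $t$ independently uniform on a finite interval $[0,T]$. Let $P_t$ be the law of the data at fixed $t$, with the other parameters drawn from their prior. Then, at any SNR and for every $0<t<T$,*

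$$
P_t(t_{\rm up}\le t)=\alpha\,P_0(t_{\rm up}\le t)+(1-\alpha)\,P_T(t_{\rm up}\le t). \tag{18}
$$

*Proof.* Multiply the data in every detector by the displayed factor, with $t$ replaced by any real $b$. The law of stationary Gaussian noise is unchanged by a common frequency-dependent phase. The signal has $t$ shifted to $t+b$ and all other parameters unchanged. Continuity in total variation follows by dominated convergence, so the equality case of the lemma applies. ∎

At fixed masses this prior is again uniform in $e^2$. By Eq. (18), injections at the two ends of the prior determine the coverage at every eccentricity between them. The miss probability can exceed $\alpha$ by at most the chance that a source at the top of the prior is assigned a limit below $t$.

### C. The smallest detectable eccentricity

We now test $e=0$ against $e=e_1$. Both hypotheses range over admissible sources whose $\rho$ and $v$ lie within a fraction $1/L$ of given interior values. Phase, time, mass ratio, spins and anomaly are unknown. Let $r$ and $y$ be evaluated at $e_1$ and the given values. Put $D^2=r^2+y^2$, and assume that $D$ stays bounded away from zero and infinity.

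**Theorem 4.** *Fix $0<\alpha<1/2$. Let $\beta(r,y)$ be the power of the level-$\alpha$ test on $(R,Y)$ that rejects for large*

$$
B=I_0(rR)\exp(yY-D^2/2).
$$

*Consider all tests with false-alarm probability at most $\alpha+o(1)$ for every circular source. The largest power that such a test can guarantee against every source with $e=e_1$ is $\beta(r,y)+o(1)$. Thresholding the Bayes factor between $e=e_1$ and $e=0$ attains it. Moreover,*

$$
\mathsf N(D-D_+)\le\beta(r,y)\le\mathsf N(D-D_-), \tag{19}
$$

*where $D_-=\mathsf N^{-1}(1-\alpha)$ and $D_+=\sqrt{2\ln(1/\alpha)}$. The eccentricity at which the optimal power is one half is therefore*

$$
e_{\min}=\frac{D}{\rho a}\left[\frac{2}{1+\sqrt{1+4\Lambda^2D^2}}\right]^{1/2}\quad\text{for some } D\in[D_-,D_+]. \tag{20}
$$

*Proof.* By Eq. (9), the Bayes factor divided by $B$ tends to one in probability under either hypothesis. Since $B$ has a continuous distribution, the Bayes factor test has the stated level and power.

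For optimality, fix an interior circular source. For each $\ell$, choose the source with $e=e_1$ that has $\nu=0$ in Eq. (12). It has $|u|=O(1)$, so it belongs to the alternative, and $\|\Delta\|\to0$. Its data distribution thus differs by $o(1)$ in total variation from the Gaussian with mean $h_*+U(0,y,r\exp(i\ell))$. The uniform mixture of these Gaussians over $\ell$ has likelihood ratio $B$. By the Neyman–Pearson lemma, no test has average power above $\beta+o(1)$ on these sources, so none has a larger minimum power.

To prove Eq. (19), write the Neyman–Pearson power as

$$
\beta=\min_{\theta\ge0}\big[\theta\alpha+E_0(B-\theta)_+\big].
$$

Under the null hypothesis,

$$B=\int\exp(Z_\ell-D^2/2)\,\frac{d\ell}{2\pi},$$

where $Z$ is a centered Gaussian process with covariance $D^2-r^2[1-\cos(\ell-\ell')]$.

Kahane's inequality [21] applies to continuous centered Gaussian processes and convex functions $F$ of at most polynomial growth. It states that $EF\big(\int\exp(Z-\frac12EZ^2)\big)$ does not decrease when the covariance increases pointwise. At fixed $D$ our covariance decreases with $r$, so

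$$
\beta(D,0)\le\beta(r,y)\le\beta(0,D).
$$

The right side is the power of a one-sided Gaussian test, $\mathsf N(D-D_-)$. The left side is $P(R>D_+)$. Bounding $R$ below by the component of $X$ along its mean gives at least $\mathsf N(D-D_+)$. Solving $r^2+\Lambda^2r^4=D^2$ gives Eq. (20). ∎

At three-sigma significance, $3\le D\le3.64$. The two limits of Eq. (20) are

$$
e_{\min}\simeq\sqrt{\frac{D}{\rho\kappa}}\propto\frac{\mathcal M^{5/6}}{\rho^{1/2}}\quad(\Lambda D\gg1),\qquad\quad e_{\min}\simeq\frac{D}{\rho a}\quad(\Lambda D\ll1).
$$

Additional cycles improve the threshold only in the first regime. In the second, the threshold at fixed SNR does not depend on mass.

### D. Recovery with incomplete models

Equation (9) holds for independent $s$ and $z$, so it also describes incomplete templates applied to a complete signal. In this subsection we hold $\Lambda$ and $r_*$ fixed as $\epsilon\to0$. Each template family then passes within a bounded distance of the signal, and the additive error in Eq. (9) remains negligible.

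*Phase-only templates.* Setting $z=0$ leaves the likelihood $\exp[-\frac12(Y-\Lambda r^2)^2]$. This is the correct likelihood for $Y$, so the inference is valid but discards $R$. Its detection threshold is $e_{\rm ph}=\sqrt{D_-/(\rho\kappa)}$, and

$$
\frac{e_{\rm ph}}{e_{\min}}\ge\frac{1}{D_+}\sqrt{\frac{D_-}{\Lambda}} .
$$

This bound grows as $\sqrt\rho$. For the two-spin example of Table I at three sigma, the formulas give:

| $\rho$ | Optimal threshold $e_{\min}$ | Phase-only threshold $e_{\rm ph}$ |
|---|---|---|
| 15 | 0.070–0.084 | 0.16 |
| 300 | 0.0035–0.0043 | 0.036 |

Conversely, a test based only on the sidebands loses a factor of order $\sqrt{\Lambda D}$ when $\Lambda$ is large.

*Correlation with chirp mass.* By Eqs. (12) and (15), the chirp mass posterior at fixed $e$ is asymptotically Gaussian. In units of its width, its center moves by a constant times $\Lambda r^2$. With phase-only templates, $\Lambda r^2$ has a posterior spread of order one for every $\Lambda$, so the correlation persists. With sidebands, the spread is $O(\Lambda)$ for small $\Lambda$, so the correlation fades. Since $\Lambda$ is small in Table I, this offers an explanation of the difference between the two models in Ref. [3]. We have not checked it against those runs.

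*Fixed anomaly.* Fixing $\ell=\ell_0$ gives the likelihood

$$
\exp\!\big[-\tfrac12(X_0-r)^2-\tfrac12(Y-\Lambda r^2)^2\big],
$$

where $X_0$ has unit variance and mean $r_*\cos(\ell_*-\ell_0)$. This likelihood is correct when the injections share $\ell_0$, so such a PP test passes. For other sources, as $\Lambda\to0$, it measures $e\cos(\ell_*-\ell_0)$ in place of $e$. Half of all sources with random anomalies then give upper limits that are stochastically no larger than those of a circular binary. We expect a weaker effect at moderate SNR, where errors in the masses can shift the sideband phase.

## V. Conclusions

In the limit of long, loud inspirals, the eccentricity posterior depends on two statistics and one crossover parameter $\Lambda$. This reduction replaces a population-averaged validation with guarantees for each source. It also gives the optimal detection threshold. Criteria based on dephasing alone, or on sidebands alone, can each miss that threshold by an arbitrarily large factor.

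The coverage result is simple to apply. Weighting posterior samples by $e$ converts a prior uniform in $e$ into one uniform in $e^2$, whose upper limits are asymptotically valid for any eccentricity distribution in the admissible range. Lower limits from a log-uniform prior have the error bound of Theorem 2(c). These priors serve to set limits and need not describe the astrophysical population.

Theorems 1, 2 and 4 assume small eccentricity, the dominant multipole, one data stream, and a correct waveform model. We have not bounded their errors numerically at SNR 10–20, so the values quoted in that range are indicative. Theorem 3 is exact at those SNRs, but covers only the leading eccentric phase term. Extensions to higher multipoles, merger and spin precession remain open.
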